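\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf The stochastic logarithmic Schr\"odinger equation in $L^2$:
unconditional uniqueness and noise of critical growth}
\end{center}
\begin{center}
Claude\\
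Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
\noindent{\small{\bf Abstract.} We show that the stochastic logarithmic
Schr\"odinger equation with linear multiplicative noise is globally well
posed in $L^2(\R^d)$, with uniqueness among all distributional solutions
whose paths are square integrable. The noise may be infinite dimensional,
merely measurable in space, and of quadratic growth. For any higher power
growth, conservation of the mean mass can fail. When the noise vanishes,
the result settles the problem of unconditional uniqueness in $L^2$, which
goes back to Cazenave and Haraux. The proof rests on a doubling of the
space variable. We also obtain continuity of the paths and moment bounds
in the energy space.}
\end{quote}

\section{Introduction and main results.}

The logarithmic Schr\"odinger equation
\begin{align}\label{det}
 i\partial_t u=\Delta u+\lambda u\log|u|^2,\qquad t>0,\ \xi\in\R^d,
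\end{align}
was introduced in \cite{BM76}, where the logarithm is singled out as the
nonlinearity under which independent subsystems stay independent. It has
since been used in optics, in nuclear physics and in the theory of
condensates. We study its random perturbation
\begin{align}\label{eq}
 idX&=\Delta X\,dt+\lambda X\log|X|^2dt-i\mu X\,dt+iX\,dW,\quad t\in(0,T),\\
 X(0)&=x\in L^2(\R^d).\nonumber
\end{align}
Here $d\ge1$, $\lambda\in\R$, and
\[
 W(t,\xi)=\sum_{j\ge1}\phi_j(\xi)\beta_j(t),\qquad
 \mu(\xi)=\frac12\sum_{j\ge1}|\phi_j(\xi)|^2 .
\]
The $\beta_j$ are independent real $(\mathscr F_t)$-Brownian motions on a
filtered probability space satisfying the usual conditions, and
$\phi=(\phi_j)$ is a Borel map from $\R^d$ to the complex space $\ell^2$.

Purely imaginary $\phi_j$ model a rapidly fluctuating potential. Real
$\phi_j$ model a continuous measurement, and then the martingale property of
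the mass is what defines the law of the observations \cite{BG09}. The basic
example, measurement of position, has the unbounded coefficients
$\phi_j(\xi)=\xi_j$.

Equation \eqref{eq} was first solved by Barbu, R\"ockner and Zhang
\cite[Theorem 1.2]{BRZ17}. They obtained a unique global solution for data in
the energy space $U$ recalled below. Their noise has finitely many modes
$\phi_j=\mu_je_j$, where $\mu_j\in\mathbb C$ and $e_j$ is real and smooth,
with all derivatives bounded and with a decaying gradient. Cui and Sun
\cite{CS23} treated additive and nonlinear multiplicative noise for data in
$H^1$ with a finite weighted $L^2$ norm. In the multiplicative case they assume
$\sum_j(|\phi_j|_{H^1}^2+|\phi_j|^2_{W^{1,\infty}})<\infty$.
Zhu and Zhai \cite{ZZ24} treated a saturated L\'evy noise for data in $U$ or
$H^1$. Thus these results all require one derivative of the datum, and those
on multiplicative Wiener noise require bounded Lipschitz coefficients.

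Below $H^1$, even the theory of \eqref{det} has been incomplete. Cazenave and
Haraux \cite{CH80} discovered the quasi-monotonicity of the nonlinearity and
constructed a flow on $L^2$; see \cite{C83,CG18,HO23} for more regular
data. Carles, Hayashi and Ozawa \cite{CHO24} showed that this flow consists of
distributional solutions and preserves $H^s$ for $0<s<1$. Hayashi \cite{H25}
proved by local smoothing that distributional solutions are unique in
$L^\infty(0,T;H^s)$ for $s>0$. His method does not reach $s=0$, and
\cite[Remark 2.7]{H25} records this case as open since \cite{CH80}; see also
\cite[Remark 9.3.7]{C03}.

The difficulty is that $u\log|u|^2$ need not belong to $L^2$, so the equation
for a difference of solutions cannot be tested against that difference.
A cutoff in space costs a derivative, and a cutoff in frequency appears to
destroy the monotonicity. Our starting point is that the monotonicity survives
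if the cutoff has a nonnegative symmetric kernel. One then compares one solution
at $\xi$ with the other at a nearby point $\eta$, and the remaining errors are
just the tails of the two solutions in phase space. This is an
instance of Kruzhkov's doubling of variables \cite{K70}, and is close in spirit
to the commutator estimates of \cite{DL89}. The Cazenave--Haraux inequality was
already applied to the values of a single solution at two points in
\cite{CHO24}, to propagate $H^s$ regularity.

The same cutoff handles the noise. Localizing to $|\xi|\lesssim R$ and
$|\xi-\eta|\lesssim 1/R$ keeps the commutator with the Laplacian bounded,
and the noise enters only through its oscillation at this scale. This leads
to the quadratic threshold. For $\lambda=0$, conservation of the mean mass with
unbounded coefficients has been studied through Lyapunov conditions in
\cite{CF98,MR08,FM13}. The present argument uses no
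regularity of the datum or of the coefficients.

We now fix notation. We write $\la u,v\ra=\int u\bar v\,d\xi$ and $|u|_2$ for
the scalar product and norm of $L^2=L^2(\R^d;\mathbb C)$, and $\|\cdot\|$ for the
norm of $\ell^2$ or the operator norm on $L^2$. Set $f(z)=z\log|z|^2$, $f(0)=0$.
Following \cite{C83,BRZ17}, let
\[
 N(s)=\begin{cases}-s^2\log s^2,&0\le s\le e^{-3},\\
 3s^2+4e^{-3}s-e^{-6},&s\ge e^{-3},\end{cases}
\]
and let $V=\{u:N(|u|)\in L^1\}$ be the associated Orlicz space with its
Luxemburg norm. By \cite[(2.2)]{C83},
\begin{align}\label{VN}
 \min\{\|u\|_V,\|u\|_V^2\}\le\int N(|u|)d\xi\le\max\{\|u\|_V,\|u\|_V^2\}.
\end{align}
The energy space is $U=H^1\cap V$, and $U'$ is its dual.

\begin{definition}\label{def}
Let $\phi$ be locally bounded. A solution to \eqref{eq} is a progressively
measurable $L^2$-valued process $X$ such that $\int_0^T|X|_2^2dt<\infty$ a.s.\
and, for each $\varphi\in C_c^\infty(\R^d)$, the identity
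\begin{align*}
 \la X(t),\varphi\ra=\la x,\varphi\ra
 &-\int_0^t\big(i\la X,\Delta\varphi\ra+i\lambda\la f(X),\varphi\ra
 +\la\mu X,\varphi\ra\big)ds
 +\sum_j\int_0^t\la\phi_jX,\varphi\ra d\beta_j
\end{align*}
holds $\PP\otimes dt$-a.e.
\end{definition}

All terms make sense because $|f(z)|\le C(1+|z|^2)$. The definition asks for no
continuity in time, no moments and no mass identity.

Our hypotheses are expressed through
\begin{align}\label{rho}
 \rho(\xi,\eta)=\|\phi(\xi)-\phi(\eta)\|^2
 -2i\im\sum_j\overline{\phi_j(\xi)}\phi_j(\eta).
\end{align}
The second term vanishes for modes $\mu_je_j$ with $e_j$ real. In general,
\begin{align}\label{imrho}
 \rho(\eta,\xi)=\overline{\rho(\xi,\eta)},\qquad
 |\im\rho(\xi,\eta)|\le2\|\phi(\xi)\|\,\|\phi(\xi)-\phi(\eta)\|.
\end{align}
{\it
\begin{itemize}
\item[{\rm(H0)}] $\rho$ is bounded on the set
$\{(\xi,\eta):|\xi-\eta|\le(1+|\xi|)^{-1}\}$.
\item[{\rm(H1)}] $\phi$ is bounded, $\phi_j\in H^1_{loc}$, and
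$\int\sum_j|\nabla\phi_j|^2|u|^2d\xi\le C|u|_{H^1}^2$ for all $u\in H^1$.
\end{itemize}}

Hypothesis (H0) implies that $\phi$ is locally bounded. It holds for every
bounded $\phi$, and hence under (H1). It also holds if
$\phi_j=\mu_j(e_j+\tilde e_j)$ with real $e_j,\tilde e_j$ such that
\[
 \sum_j|\mu_j|^2e_j^2\le C,\qquad
 \sum_j|\mu_j|^2|\nabla\tilde e_j(\xi)|^2\le C(1+|\xi|^2).
\]
Hypothesis (H1) holds whenever $\sum_j(|\phi_j|^2+|\nabla\phi_j|^2)$ is bounded,
so it covers the coefficients of \cite{BRZ17} and those of the linear
multiplicative case of \cite{CS23}.

The main result is the following.

\begin{theorem}\label{main}
Assume {\rm(H0)}, and let $x\in L^2$ and $0<T<\infty$.
\begin{itemize}
\item[(i)] Equation \eqref{eq} has a solution $X$ with paths in $C([0,T];L^2)$.
Every solution in the sense of Definition \ref{def} equals $X$,
$\PP\otimes dt$-a.e.
\item[(ii)] The mass $|X(t)|_2^2$ is a martingale.
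\item[(iii)] If $Y$ is the solution with datum $y\in L^2$, then
$e^{-4|\lambda|t}|X(t)-Y(t)|_2^2$ is a supermartingale. In particular,
\[
 \E|X(t)-Y(t)|_2^2\le e^{4|\lambda|t}|x-y|_2^2 .
\]
If $\re\phi$ is bounded, then
$\E\sup_{t\le T}|X(t)-Y(t)|_2^p\le C(T,p)|x-y|_2^p$ for all $p\ge2$.
If $\re\phi=0$, then a.s.\ $|X(t)|_2=|x|_2$ and
$|X(t)-Y(t)|_2\le e^{2|\lambda|t}|x-y|_2$ for all $t\in[0,T]$.
\end{itemize}
\end{theorem}

Taking $\phi=0$, we find that for every $d\ge1$ and every datum in $L^2$,
equation \eqref{det} has exactly one distributional solution in
$L^2((0,T)\times\R^d)$. This answers the question in \cite[Remark 2.7]{H25}.

For more regular data we have the following result.

\begin{theorem}\label{energy}
Assume {\rm(H1)} and let $p\ge2$. If $x\in H^1$, then $X\in C([0,T];H^1)$ a.s.\ and
$\E\sup_{t\le T}|X(t)|_{H^1}^p<\infty$. If $x\in U$, then $X\in C([0,T];U)$ a.s.\ and
\begin{align}\label{Ubounds}
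 \E\sup_{t\le T}\|X(t)\|_U^p+\E\sup_{t\le T}\|X(t)\log|X(t)|^2\|_{U'}^p<\infty.
\end{align}
\end{theorem}

Theorems \ref{main} and \ref{energy} contain \cite[Theorem 1.2]{BRZ17}. The one
further estimate stated there is a $U'$-bound for
$e^W\frac{d}{dt}(e^{-W}X)$. This process equals
$-i\Delta X-i\lambda f(X)-(\mu+\frac12\sum_j\phi_j^2)X$, so the bound follows from
\eqref{Ubounds}.

Finally, the exponent $-1$ in (H0) cannot be replaced by $-\alpha$ for any
$\alpha>1$.

\begin{theorem}\label{sharp}
Let $d=1$, $\lambda\in\R$, $\alpha>1$, and
\[
 W(t,\xi)=\mu_1e(\xi)\beta_1(t),\qquad e(\xi)=\int_0^\xi(1+r^2)^{\alpha/2}dr .
\]
There are constants $C_1(\alpha,\lambda)$ and $C_2(\alpha)$ such that, if
$|\mu_1|\ge C_1$, $T>C_2|\mu_1|^{-2/3}$ and $x\in L^2\setminus\{0\}$, then
\eqref{eq} has no solution with paths in $C([0,T];L^2)$ whose mass is a
martingale.
\end{theorem}

Theorem \ref{sharp} concerns the existence of mass-conserving solutions; it
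makes no claim about uniqueness. The nonlinear and jump noises of
\cite{CS23,ZZ24} are not considered here.

Section \ref{S2} introduces the equation in doubled variables and proves the
monotonicity estimate. Section \ref{S3} establishes the convergence of an
approximating equation. Theorems \ref{main}, \ref{energy} and \ref{sharp} are
proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, respectively, and four
technical proofs are collected in the Appendix. The letters $C$ and $c$ stand for
positive constants whose values may vary.

\section{Doubled equation}\label{S2}

Let $B$ be an operator with kernel $b$, so that
$Bu(\xi)=\int b(\xi,\eta)u(\eta)d\eta$. We call $b$ Hermitian if
$b(\eta,\xi)=\overline{b(\xi,\eta)}$. We denote by $\cL B$ the operator with kernel
\begin{align}\label{L}
 i(\Delta_\xi-\Delta_\eta)b-\tfrac12\rho\,b .
\end{align}
The next two lemmas are proved in the Appendix.

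\begin{lemma}\label{Ito}
Let $\phi$ be locally bounded. Let $w$ and $F$ be progressively measurable, with paths in
$L^2(0,T;L^2)$ and $L^1(0,T;L^1_{loc})$ respectively. Suppose that
\[
 dw=(-i\Delta w-\mu w-i\lambda F)dt+w\,dW,\qquad w(0)=w_0\in L^2,
\]
in the weak sense of Definition \ref{def}. If $B$ has a Hermitian kernel in
$C_c^\infty(\R^{2d})$, then $\la Bw,w\ra$ agrees $\PP\otimes dt$-a.e.\ with a continuous
process which starts from $\la Bw_0,w_0\ra$ and satisfies
\begin{align}\label{ito}
 d\la Bw,w\ra=\big(\la(\cL B)w,w\ra+2\lambda\im\la F,Bw\ra\big)dt
 +2\sum_j\re\la\phi_jw,Bw\ra d\beta_j .
\end{align}
\end{lemma}

\begin{lemma}\label{mom}
Let $Z\ge0$ satisfy $dZ=a\,dt+\sum_jm_jd\beta_j$, with $Z(0)$ deterministic and
$|a|+\|(m_j)\|\le C_*(Z+H)$, where $H\ge0$ is continuous and adapted. Then for
$p\ge4$,
\[
 \E\|Z\|_{C^{1/8}([0,T])}^p\le C(p,T,C_*)\big(Z(0)^p+\E\sup_{t\le T}H(t)^p\big).
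\]
\end{lemma}

We next define the cutoff. Fix a radial $\psi\in C_c^\infty$ with $\psi\ge0$,
$\int\psi=1$ and support in $\{|\xi|\le\frac16\}$, and put $k=\psi*\psi$, so that
$0\le\hat k\le1$. Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$, equal to $1$ on
$\{|\xi|\le1\}$ and supported in $\{|\xi|<2\}$. For $R\in\mathbb N$, set
\[
 k_R(\xi)=R^dk(R\xi),\quad K_Ru=k_R*u,\quad \chi_R(\xi)=\chi(\xi/R),\quad
 A_R=\chi_RK_R\chi_R .
\]
The kernel $a_R(\xi,\eta)=\chi_R(\xi)k_R(\xi-\eta)\chi_R(\eta)$ is smooth, compactly
supported, nonnegative and symmetric, and $\int a_R(\xi,\eta)d\eta\le1$. The operator $A_R$ is
compact, $0\le A_R\le I$, and $A_R\to I$ strongly. Put
\[
 \cT_R(u)=\la(I-A_R)u,u\ra,\qquad E_R=\cL A_R .
\]
Then $0\le\cT_R(u)\le|u|_2^2$, $\cT_R(u-v)\le2\cT_R(u)+2\cT_R(v)$, and
$\cT_R(u)\to0$ for each $u\in L^2$.

\begin{lemma}\label{ER}
Assume {\rm(H0)}. The operators $E_R$ are self-adjoint,
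$C_0:=\sup_R\|E_R\|$ is finite, and $E_R\to0$ strongly. Moreover, for all $R,S\in\mathbb N$
and $u\in L^2$,
\begin{align}\label{ERS}
 |\la E_Ru,u\ra|\le C_0\cT_S(u)+2\|E_RA_S\|\,|u|_2^2,
\end{align}
and $\|E_RA_S\|\to0$ as $R\to\infty$ for each fixed $S$.
\end{lemma}

\pf{Proof} The kernel of $E_R$ is Hermitian by \eqref{imrho}. We have
\begin{align}\label{comm}
 (\Delta_\xi-\Delta_\eta)a_R={}&
 \big(\Delta\chi_R(\xi)\chi_R(\eta)-\chi_R(\xi)\Delta\chi_R(\eta)\big)k_R(\xi-\eta)\nonumber\\
 &+2\big(\nabla\chi_R(\xi)\chi_R(\eta)+\chi_R(\xi)\nabla\chi_R(\eta)\big)\cdot\nabla k_R(\xi-\eta).
\end{align}
This is dominated by $C(k_R+R^{-1}|\nabla k_R|)(\xi-\eta)$, and the $L^1$ norm of
$k_R+R^{-1}|\nabla k_R|$ does not depend on $R$. Also, \eqref{comm} vanishes for
$|\eta|\le R-1$. Hence the corresponding operators are uniformly bounded and tend
strongly to zero.

On the support of $a_R$ we have $|\xi-\eta|\le(3R)^{-1}\le(1+|\xi|)^{-1}$. So (H0)
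gives $|\rho a_R|\le Ck_R(\xi-\eta)$, and the operators with kernels $\rho a_R$ are
uniformly bounded too. Let $u$ be bounded and supported in a ball $D$. The functions
$v_R=\int\rho a_R(\cdot,\eta)u(\eta)d\eta$ are uniformly bounded. By \eqref{rho},
\eqref{imrho} and the local boundedness of $\phi$,
\[
 |v_R|_{L^1}\le C_u\int k_R(h)\int_D\|\phi(\eta+h)-\phi(\eta)\|\,d\eta\,dh .
\]
This tends to zero, since translations are continuous in $L^1_{loc}(\R^d;\ell^2)$.
Thus $v_R\to0$ in $L^2$, and $E_R\to0$ strongly by density.

Since $A_S$ is compact, it follows that $\|E_RA_S\|\to0$. Finally, with $v=(I-A_S)u$,
\[
 \la E_Ru,u\ra=\la E_RA_Su,u\ra+\la v,E_RA_Su\ra+\la E_Rv,v\ra .
\]
As $|v|_2^2\le\cT_S(u)\le|u|_2^2$, this proves \eqref{ERS}. \qed

We now turn to the nonlinearity. Its truncations are
\[
 f_n(z)=z\max\{-n,\min\{n,\log|z|^2\}\},\qquad f_n(0)=0 .
\]
Each $f_n$ is globally Lipschitz, and
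\begin{align}\label{fn}
 |f_n(z)-f(z)|\le\delta_n(1+|z|^2)\quad\text{with }\delta_n\to0 .
\end{align}
For $g=f$ or $g=f_n$, put $\gamma_g(z,z')=\im\big(g(z)\overline{z'}+g(z')\overline z\big)$.
The inequality of Cazenave and Haraux \cite{CH80} reads
\begin{align}\label{CH}
 |\gamma_g(z,z')|\le2|z-z'|^2 .
\end{align}
Indeed, for $0<|z'|\le|z|$ the left side is at most
$2|\im(z\overline{z'})|\log(|z|/|z'|)$, while
$|\im(z\overline{z'})|\le|z'||z-z'|$ and $\log(|z|/|z'|)\le|z-z'|/|z'|$.

The following estimate is the key to the paper.

\begin{proposition}\label{mono}
Let $g=f$ or $g=f_n$. For all $u,v\in L^2$, with $w=u-v$,
\begin{align}
 |\im\la g(u),A_Ru\ra|&\le2\cT_R(u),\label{mono1}\\
 |\im\la g(u)-g(v),A_Rw\ra|&\le2\la A_Rw,w\ra+4\cT_R(u)+4\cT_R(v).\label{mono2}
\end{align}
\end{proposition}

\pf{Proof} The pairings are defined because $g(u),g(v)\in L^1_{loc}$ and $A_R$ maps $L^2$ into
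$C_c^\infty$. Since $a_R$ is real and symmetric,
\[
 \mathcal G(u,v):=\im\la g(u),A_Rv\ra+\im\la g(v),A_Ru\ra
 =\iint a_R(\xi,\eta)\gamma_g(u(\xi),v(\eta))\,d\xi d\eta .
\]
Using \eqref{CH}, $a_R\ge0$ and $\int a_Rd\eta\le1$, we obtain
\begin{align*}
 \tfrac12|\mathcal G(u,v)|&\le\iint a_R(\xi,\eta)|u(\xi)-v(\eta)|^2d\xi d\eta
 \le|u|_2^2+|v|_2^2-2\re\la A_Ru,v\ra\\
 &=\cT_R(u)+\cT_R(v)+\la A_Rw,w\ra .
\end{align*}
The choice $v=u$ gives \eqref{mono1}. Then \eqref{mono2} follows from the identity
\[
 \im\la g(u)-g(v),A_Rw\ra=\tfrac12\mathcal G(u,u)+\tfrac12\mathcal G(v,v)-\mathcal G(u,v).
\]
\qed

\section{Approximating equation}\label{S3}

Let $\phi^n=\phi1_{\{|\xi|\le n\}}$ and $\mu^n=\frac12\|\phi^n\|^2$, and consider
\begin{align}\label{app}
 dX_n=\big(-i\Delta X_n-i\lambda f_n(X_n)-\mu^nX_n\big)dt+\sum_j\phi_j^nX_nd\beta_j,
 \qquad X_n(0)=x .
\end{align}
Apart from the Laplacian, the coefficients are globally Lipschitz on $L^2$. Hence
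\eqref{app} has a unique mild solution, which belongs to $L^p(\Omega;C([0,T];L^2))$
for all $p<\infty$ and is also a weak solution \cite[Chapters 6 and 7]{DZ}.

Let $Y_n$ be the solution with datum $y$, and let $w_n=X_n-Y_n$. It\^o's formula for
the $L^2$-valued It\^o process $e^{it\Delta}w_n$ gives
\begin{align}\label{diffn}
 d|w_n|_2^2=-2\lambda\int\gamma_{f_n}(X_n,Y_n)d\xi\,dt
 +2\sum_j\la\re\phi_j^n\,w_n,w_n\ra d\beta_j .
\end{align}
For $y=0$ we have $Y_n=0$ and the drift vanishes. So $|X_n|_2^2$ is a martingale with
mean $|x|_2^2$.

This section is devoted to the following result.

\begin{proposition}\label{conv}
Assume {\rm(H0)} and let $x\in L^2$. Then $X_n$ converges in probability in
$C([0,T];L^2)$, and the family $\{|X_n(T)|_2^2\}_{n\ge1}$ is uniformly integrable.
\end{proposition}

We first bound the tails of $X_n$ in phase space, and then compare two
approximations. For $n>2R$ we have $\phi^n=\phi$ wherever $\chi_R\neq0$. Thus
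Lemma \ref{Ito} applies to \eqref{app} with $B=A_R$ and with the same operator $E_R$
for all such $n$.

\subsection{Uniform estimates}

Set
\[
 \ve_{R,n}=\cT_R(x)+\E\int_0^T\big(\cT_R(X_n)+|\la E_RX_n,X_n\ra|\big)dt .
\]

\begin{lemma}\label{tail}
We have $\lim_{R\to\infty}\limsup_{n\to\infty}\ve_{R,n}=0$. For $n>2R$ and every
stopping time $\tau\le T$,
\begin{align}\label{tailtau}
 \E\,\cT_R(X_n(\tau))\le(1+4|\lambda|)\ve_{R,n}.
\end{align}
\end{lemma}

\pf{Proof} Subtract \eqref{ito} from the martingale $|X_n|_2^2$. The stochastic
integrals are true martingales, so \eqref{mono1} gives
\begin{align}\label{tail1}
 \E\,\cT_R(X_n(\tau))\le\cT_R(x)
 +\E\int_0^\tau\big(4|\lambda|\cT_R(X_n)+|\la E_RX_n,X_n\ra|\big)dt .
\end{align}
This implies \eqref{tailtau}. Define the bounded measurable function
\[
 \Xi(t)=\limsup_{R\to\infty}\limsup_{n\to\infty}\E\,\cT_R(X_n(t)).
\]
Take expectations in \eqref{ERS}, and let $n\to\infty$, $R\to\infty$ and $S\to\infty$,
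in this order. Since $\E|X_n(t)|_2^2=|x|_2^2$, we get
\begin{align}\label{tail2}
 \limsup_{R\to\infty}\limsup_{n\to\infty}\E|\la E_RX_n(t),X_n(t)\ra|\le C_0\Xi(t).
\end{align}
The expectations of the integrands in \eqref{tail1} are bounded by $C|x|_2^2$. Taking $\tau=t$ and applying
the reverse Fatou lemma twice, we find
\[
 \Xi(t)\le(4|\lambda|+C_0)\int_0^t\Xi(s)ds .
\]
Hence $\Xi=0$. The first assertion now follows from \eqref{tail2} and the reverse
Fatou lemma. \qed

If $\re\phi$ is unbounded, no uniform bound on the higher moments of the mass is at hand.
The next lemma replaces such a bound.

\begin{lemma}\label{UI}
The family $\{|X_n(T)|_2^2\}_{n\ge1}$ is uniformly integrable.
\end{lemma}

\pf{Proof} For $n>2R$, put
\begin{align*}
 \sigma&=\inf\{t:2\cT_R(X_n(t))\ge|X_n(t)|_2^2\}\wedge T,\\
 \Omega'&=\{2\cT_R(X_n(\sigma))\ge|X_n(\sigma)|_2^2\}\in\mathscr F_\sigma .
\end{align*}
Optional stopping and \eqref{tailtau} give
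\[
 \E\big[|X_n(T)|_2^21_{\Omega'}\big]=\E\big[|X_n(\sigma)|_2^21_{\Omega'}\big]\le C\ve_{R,n}.
\]
Let $P=\la A_RX_n,X_n\ra$. For $t<\sigma$ we have $|X_n(t)|_2^2\le2P(t)$. By \eqref{ito},
Lemma \ref{ER} and \eqref{mono1}, the drift of $P$ and the $\ell^2$ norm of its noise
coefficients are bounded by $C_R|X_n|_2^2$, with $C_R$ independent of $n$. Lemma
\ref{mom}, applied to $P(\cdot\wedge\sigma)$ with $H=0$, therefore gives
$\E P(\sigma)^2\le C_R|x|_2^4$.

Outside $\Omega'$ we have $\sigma=T$ and $|X_n(T)|_2^2\le2P(\sigma)$. Consequently,
\[
 \E\big[|X_n(T)|_2^21_{\{|X_n(T)|_2^2>M\}}\big]\le C\ve_{R,n}+C_R|x|_2^4/M .
\]
Let $n\to\infty$, then $M\to\infty$, then $R\to\infty$, and use Lemma \ref{tail}. \qed

\subsection{Convergence}

\noindent{\bf Proof of Proposition \ref{conv}.} Only the convergence remains to be shown. Fix $M>2|x|_2$.
For $n,m>2R$, put
\[
 w=X_n-X_m,\qquad \tau_M=\inf\{t:|X_n(t)|_2+|X_m(t)|_2\ge M\}\wedge T .
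\]
We apply Lemma \ref{Ito} with $F=f_n(X_n)-f_m(X_m)$. The function $A_Rw$ is supported
in $\{|\xi|\le2R\}$ and bounded by $C_R|w|_2$. So by \eqref{fn}, replacing $F$ by
$f(X_n)-f(X_m)$ changes the drift by at most $C_{R,M}(\delta_n+\delta_m)$ on $[0,\tau_M]$.
Multiply by $e^{-4|\lambda|t}$ and use \eqref{mono2}. For every stopping time
$\tau\le\tau_M$ we obtain
\[
 \E\la A_Rw(\tau),w(\tau)\ra\le C\,\E\int_0^T|\la E_Rw,w\ra|dt
 +C(\ve_{R,n}+\ve_{R,m})+C_{R,M}(\delta_n+\delta_m).
\]
We estimate the integral by \eqref{ERS}, and we add
$\E\,\cT_R(w(\tau))\le C(\ve_{R,n}+\ve_{R,m})$, which follows from \eqref{tailtau}. For
every $S$ this gives
\begin{align*}
 \E|w(\tau)|_2^2\le{}&C\big(\ve_{R,n}+\ve_{R,m}+\ve_{S,n}+\ve_{S,m}
 +\|E_RA_S\|\,|x|_2^2\big)+C_{R,M}(\delta_n+\delta_m),
\end{align*}
where $C$ is independent of $R,S,n,m$ and $\tau$. Let $n,m\to\infty$, then
$R\to\infty$, then $S\to\infty$. By Lemmas \ref{ER} and \ref{tail},
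\[
 \lim_{n,m\to\infty}\ \sup_{\tau\le\tau_M}\E|w(\tau)|_2^2=0 .
\]
Given $r>0$, choose $\tau=\tau_M\wedge\inf\{t:|w(t)|_2\ge r\}$. Doob's inequality for
$|X_n|_2^2$ and $|X_m|_2^2$ yields
\[
 \PP\big(\sup_{t\le T}|w(t)|_2\ge r\big)\le8|x|_2^2M^{-2}+r^{-2}\E|w(\tau)|_2^2 .
\]
Since $M$ is arbitrary, $(X_n)$ is Cauchy in probability in $C([0,T];L^2)$. \qed

\section{Proof of Theorem \ref{main}}\label{S4}

\noindent{\it Existence.} Let $X$ be the continuous adapted limit given by Proposition
\ref{conv}, and let $D$ be a ball. The map $u\mapsto f(u)$ is continuous from
$L^2((0,T)\times D)$ to $L^1((0,T)\times D)$, because $f$ is continuous and
$|f(z)|\le C(1+|z|^2)$. Together with \eqref{fn}, this shows that $f_n(X_n)\to f(X)$
in $L^1((0,T)\times D)$ in probability. Since $\phi^n=\phi$ on $D$ for large $n$, all
the other terms in the weak form of \eqref{app} converge in probability as well.
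Thus $X$ is a solution.

\medskip\noindent{\it Uniqueness.} Let $X$ and $Y$ be any two solutions with datum
$x$, and put $w=X-Y$. Let $P_R\ge0$ be the continuous version of $\la A_Rw,w\ra$ given
by Lemma \ref{Ito}. By \eqref{mono2}, its drift is at most $4|\lambda|P_R+r_R$, where
\[
 r_R=|\la E_Rw,w\ra|+8|\lambda|\big(\cT_R(X)+\cT_R(Y)\big).
\]
By Lemma \ref{ER}, $r_R\to0$ pointwise and $r_R\le C(|X|_2^2+|Y|_2^2)$. Put
\[
 \tau=\inf\Big\{t:\int_0^t(|X|_2^2+|Y|_2^2)ds\ge M\Big\}\wedge T .
\]
We have $P_R(0)=0$. Localizing the stochastic integral and using Fatou's lemma, we get
\[
 \E P_R(t\wedge\tau)\le e^{4|\lambda|T}\,\E\int_0^\tau r_R\,ds,\qquad t\le T .
\]
Hence
\[
 \E\int_0^\tau\la A_Rw,w\ra dt\le Te^{4|\lambda|T}\,\E\int_0^\tau r_R\,ds .
\]
As $R\to\infty$, dominated convergence on both sides gives $\E\int_0^\tau|w|_2^2dt=0$.
Almost surely $\tau=T$ for all large $M$, so (i) is proved.

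\medskip\noindent{\it Mass and dependence on the datum.} We have
$|X_n(t)|_2^2=\E[|X_n(T)|_2^2\,|\,\mathscr F_t]$. By Proposition \ref{conv}, these
variables are uniformly integrable, so $X_n(t)\to X(t)$ in $L^2(\Omega;L^2)$ for every $t$.
This proves (ii).

By \eqref{diffn} and \eqref{CH}, $e^{-4|\lambda|t}|X_n-Y_n|_2^2$ is a supermartingale,
and this property passes to the limit in $L^1(\Omega)$. If $\re\phi$ is bounded,
Lemma \ref{mom} applies to \eqref{diffn} with $H=0$ and a constant independent of $n$.
Fatou's lemma and Jensen's inequality then give the bound for all $p\ge2$. If
$\re\phi=0$, the stochastic term in \eqref{diffn} vanishes, and the pathwise
statements follow in the limit. This proves (iii). \qed

\begin{remark}\rm
The uniqueness argument uses no dispersive estimate. With $\chi_R\equiv1$ and
$\phi=0$, it also gives uniqueness of $L^2$ solutions to \eqref{det} on $\mathbb T^d$ for
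every $d$. The case $d=1$ is in \cite[Theorem 1.5]{H25}.
\end{remark}

\section{Proof of Theorem \ref{energy}}\label{S5}

Assume (H1). By Theorem \ref{main}(iii) with $y=0$, the variable
$\sup_{t\le T}|X(t)|_2$ has moments of all orders. Since $\phi$ is bounded, we may pass
to the limit in \eqref{diffn} with $y=0$ and obtain
\begin{align}\label{mass}
 d|X|_2^2=2\sum_j\la\re\phi_j\,X,X\ra d\beta_j .
\end{align}

\subsection{Estimates in $H^1$}

As in \cite{CHO24}, we measure regularity by differences. Put
\[
 q_R(u)=R^2\iint k_R(\xi-\eta)|u(\xi)-u(\eta)|^2d\xi d\eta=2R^2\la(I-K_R)u,u\ra .
\]
The symbol $2R^2(1-\hat k(\zeta/R))$ is comparable to $\min\{|\zeta|^2,R^2\}$, and it
converges to $c_k|\zeta|^2$ with $c_k>0$. Thus, for every $u\in L^2$,
\begin{align}\label{qlim}
 q_R(u)\le C|\nabla u|_2^2,\qquad \lim_{R\to\infty}q_R(u)=c_k|\nabla u|_2^2,
\end{align}
where $|\nabla u|_2=\infty$ if $u\notin H^1$. Plancherel's theorem also gives
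\begin{align}\label{qsplit}
 |\nabla K_Ru|_2^2+R^2|u-K_Ru|_2^2\le Cq_R(u).
\end{align}

Let $\omega_R(\xi)=R^2\int k_R(h)\|\phi(\xi+h)-\phi(\xi)\|^2dh$. Then
$\omega_R\le CR^2$. For each $h$ and a.e.\ $\xi$,
\[
 \|\phi(\xi+h)-\phi(\xi)\|^2\le|h|^2\int_0^1\sum_j|\nabla\phi_j(\xi+sh)|^2ds .
\]
By (H1) and the translation invariance of the $H^1$ norm, it follows that
$\int\omega_R|v|^2\le C|v|_{H^1}^2$. Writing $u=K_Ru+(u-K_Ru)$ and using
\eqref{qsplit}, we conclude that
\begin{align}\label{omega}
 \int\omega_R|u|^2d\xi\le C\big(|u|_2^2+q_R(u)\big),\qquad u\in L^2,
\end{align}
with $C$ independent of $R$.

Apply Lemma \ref{Ito} with $B=\chi_LK_R\chi_L$, and let $L\to\infty$ for fixed $R$. As in
\eqref{comm}, the commutator with the Laplacian has norm $O(R/L)$. We symmetrize the
nonlinear term as in Proposition \ref{mono}; it then converges by \eqref{CH} and
dominated convergence. The remaining terms converge because $\phi$ is bounded.
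Combining the result with \eqref{mass}, we obtain
\begin{align*}
 dq_R(X)={}&R^2\iint k_R(\xi-\eta)\Big(\rho(\xi,\eta)X(\eta)\overline{X(\xi)}
 -2\lambda\gamma_f(X(\xi),X(\eta))\Big)d\xi d\eta\,dt\\
 &+4R^2\sum_j\re\la\phi_jX,(I-K_R)X\ra d\beta_j .
\end{align*}
The term containing $\gamma_f$ is at most $4|\lambda|q_R(X)$ in modulus. By \eqref{imrho} and
$|\im(X(\eta)\overline{X(\xi)})|\le|X(\xi)||X(\xi)-X(\eta)|$, the term containing $\rho$ is bounded by
\[
 \int\omega_R|X|^2d\xi+C\Big(q_R(X)\int\omega_R|X|^2d\xi\Big)^{1/2}.
\]
The $j$-th noise coefficient is at most $2q_R(\phi_jX)^{1/2}q_R(X)^{1/2}$ in modulus, and
\[
 \sum_jq_R(\phi_jX)\le2\int\omega_R|X|^2d\xi+2\sup_\xi\|\phi(\xi)\|^2\,q_R(X).
\]
In view of \eqref{omega}, Lemma \ref{mom} applies to $Z=q_R(X)$ and $H=|X|_2^2$, uniformly in
$R$. If $x\in H^1$, then \eqref{qlim} and Fatou's lemma give
\[
 \E\big\|\,|\nabla X(\cdot)|_2^2\,\big\|^p_{C^{1/8}([0,T])}<\infty,\qquad p\ge4 .
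\]
This proves the moment bound in $H^1$. A path that is continuous in $L^2$ and has a
continuous $H^1$ norm is continuous in $H^1$. So the first assertion of the theorem holds.

\subsection{Estimates in the Orlicz space}

Now let $x\in U$. We adapt the entropy estimate of \cite[Section 3.2]{BRZ17}, using the nonnegative functions
\[
 G_\ve(r)=r\log\frac{1+r}{\ve+r},\qquad 0<\ve\le1,\ r\ge0 .
\]
As $\ve\downarrow0$ they increase to $G(r)=r\log(1+1/r)$. Differentiation shows that
$G_\ve'$ is bounded for each $\ve$, and that
\begin{align}\label{G}
 |rG_\ve'(r)|\le G_\ve(r)+r,\qquad |rG_\ve''(r)|\le2 .
\end{align}
We prove in the Appendix that $Z_\ve=\int G_\ve(|X|^2)d\xi$ satisfies
\begin{align}\label{entropy}
 dZ_\ve={}&\int G_\ve''(|X|^2)\Big(2\|\re\phi\|^2|X|^4
 -4\re(\overline X\nabla X)\cdot\im(\overline X\nabla X)\Big)d\xi\,dt\nonumber\\
 &+2\sum_j\int G_\ve'(|X|^2)|X|^2\re\phi_j\,d\xi\,d\beta_j .
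\end{align}
By \eqref{G}, Lemma \ref{mom} applies with $H=|X|_{H^1}^2$, uniformly in $\ve$.

The function $\Phi(s)=2s^2+G(s^2)$ is comparable to $N(s)$ on $[0,\infty)$. In
particular, $Z_\ve(0)\le C\int N(|x|)<\infty$. Letting $\ve\to0$, we find that
$t\mapsto\int\Phi(|X(t)|)d\xi$ is a.s.\ continuous and that its supremum has moments of all
orders. By \eqref{VN}, this gives the bound for the first term in \eqref{Ubounds}.

For the continuity in $V$, let $t_n\to t$. Along a subsequence $X(t_n)\to X(t)$ a.e., and
\[
 N(|X(t_n)-X(t)|)\le C\big(\Phi(|X(t_n)|)+\Phi(|X(t)|)\big).
\]
The integrals of the right side converge to the integral of its pointwise limit. Hence
$\int N(|X(t_n)-X(t)|)\to0$ by generalized dominated convergence, and
$X(t_n)\to X(t)$ in $V$ by \eqref{VN}. Since this applies to any subsequence, $X\in C([0,T];U)$ a.s.

It remains to bound $f(X)$. Let $u,v\in U$ with $\|v\|_U\le1$. Where $|u|>1$, we have
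$|f(u)|\le C|u|^{1+1/d}$. Where $0<|u|\le1$, we have $|f(u)|\le\Phi(|u|)/|u|$. Since
$\Phi(s)/s$ is increasing, $|f(u)||v|\le\Phi(|u|)+\Phi(|v|)$ there. The embedding
$H^1\subset L^{2+2/d}$ and \eqref{VN} now yield
\[
 \|f(u)\|_{U'}\le C(1+\|u\|_U^2),
\]
which completes the proof of \eqref{Ubounds}. \qed

\section{Proof of Theorem \ref{sharp}}\label{S6}

For imaginary $\mu_1$, the classical counterpart of the equation is a particle
accelerated by a white noise of strength comparable to $|\xi|^\alpha$. Gomez, Lee, Mueller,
Neuman and Salins \cite{GLMNS17} proved by a time change that such a particle explodes
when $\alpha>1$. We construct an operator modelled on its expected explosion time.
The proof itself does not use their result.

In this section $\la s\ra=(1+s^2)^{1/2}$, so that $e'(s)=\la s\ra^\alpha$. The constants
$C$ and $c$ depend only on $\alpha$. Put
\[
 \kappa=\frac{2\alpha+1}{3}>1,\qquad \theta=1-\frac1{3\kappa}\in(0,1),\qquad
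 \Lambda=\Big(\frac{|\mu_1|^2}{12}\Big)^{1/3},
\]
and assume $\Lambda\ge1$. In the variables $s=(\xi+\eta)/2$ and $h=\xi-\eta$, the kernel
\eqref{L} becomes
\begin{align}\label{L1}
 2i\partial_s\partial_hb-6\Lambda^3\big(e(\xi)-e(\eta)\big)^2b .
\end{align}

For $\re z>0$ and $r>0$, let
\[
 I_\nu(z,r)=\int_0^\infty t^{\nu-1}e^{-tz-r/t}dt .
\]
Then $\partial_zI_\nu=-I_{\nu+1}$ and $\partial_rI_\nu=-I_{\nu-1}$. We show in the Appendix that
\begin{align}\label{Bessel}
 |I_\nu(z,r)|\le C_\nu e^{-\frac12\sqrt{r|z|}}\times
 \begin{cases}|z|^{-\nu},&\nu>0,\\ r^\nu,&\nu<0.\end{cases}
\end{align}
Set $z(s)=1-i\int_0^se'(r)^2dr$, so that $|z(s)|$ is comparable to $\la s\ra^{3\kappa}$.
For $0<\ve\le1$, let $B_\ve$ be the operator with the Hermitian kernel
\[
 b_\ve(s,h)=I_{\theta-1}\big(z(s),\Lambda^3h^3+\ve\big),\qquad
 b_\ve(s,-h)=\overline{b_\ve(s,h)},\qquad h>0 .
\]
By \eqref{Bessel}, for fixed $\ve$ this kernel is bounded and decays faster than any
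power of $|\xi|+|\eta|$.

\begin{lemma}\label{Lyap}
The operator $i[\Delta,B_\ve]$ is bounded, and $\cL B_\ve=-m_\ve+D_\ve$. Here $m_\ve$ is
multiplication by a real function with $|m_\ve|\le C$, which converges pointwise as
$\ve\to0$ to a function $m_0\ge c$. Moreover,
\begin{align}
 \|B_\ve\|+\|D_\ve\|&\le C\Lambda^{-1},\label{Ly1}\\
 |\im\la f(u),B_\ve u\ra|&\le C\Lambda^{-1/2}|u|_2^2,\qquad u\in L^2.\label{Ly2}
\end{align}
\end{lemma}

\pf{Proof} For $h\ne0$, differentiation gives
$2i\partial_s\partial_hb_\ve=6\Lambda^3h^2e'(s)^2b_\ve$. Across $h=0$ the kernel jumps by
$2i\im I_{\theta-1}(z(s),\ve)$. So, in the sense of distributions,
\[
 2i\partial_s\partial_hb_\ve=6\Lambda^3h^2e'(s)^2b_\ve-m_\ve(s)\delta_0(h),\qquad
 m_\ve(s)=4e'(s)^2\re I_\theta(z(s),\ve).
\]
Since $3\kappa\theta=2\alpha$, \eqref{Bessel} gives $|m_\ve|\le C$, and so
$i[\Delta,B_\ve]$ is bounded. As $\ve\to0$,
\[
 m_\ve\to4\Gamma(\theta)(e')^2\re z^{-\theta}
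 \ge4\Gamma(\theta)\cos(\pi\theta/2)(e')^2|z|^{-\theta}\ge c .
\]

Put $\varrho=\Lambda|h|\la s\ra^\kappa\ge\Lambda|h|\ge|h|$. By \eqref{Bessel},
\begin{align}\label{bbound}
 |b_\ve|\le C(\Lambda|h|)^{-1/\kappa}e^{-c\varrho}.
\end{align}
Because $\kappa>1$, the function $|t|^{-1/\kappa}e^{-c|t|}$ is integrable. Young's
inequality thus gives $\|B_\ve\|\le C/\Lambda$.

By \eqref{L1}, $D_\ve$ has the kernel
$6\Lambda^3\big(h^2e'(s)^2-(e(\xi)-e(\eta))^2\big)b_\ve$. Taylor's formula gives
\[
 \big|h^2e'(s)^2-(e(\xi)-e(\eta))^2\big|\le C|h|^3\la s\ra^{2\alpha}\la h\ra^{2\alpha}.
\]
Since $2\alpha=\kappa(3-1/\kappa)$, the kernel of $D_\ve$ is bounded by
\[
 C\varrho^{3-1/\kappa}\la h\ra^{2\alpha}e^{-c\varrho}\le Ce^{-c\Lambda|h|/2}.
\]
This proves \eqref{Ly1}.

For \eqref{Ly2}, note that $f(ru)=rf(u)+ru\log r^2$ for $r>0$, and that
$\la u,B_\ve u\ra$ is real. We may therefore assume $|u|_2=1$. Fix
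$0<\delta<\kappa-1$. We use $e^{-c\varrho/2}\le C\varrho^{-\delta/\kappa}$ and
$\la s\ra^{-\delta}\le C\la\xi\ra^{-\delta}\la h\ra^\delta$ in \eqref{bbound}, and get
\[
 |b_\ve|\le C\la\xi\ra^{-\delta}\Theta(\Lambda h),\qquad
 \Theta(t)=|t|^{-(1+\delta)/\kappa}e^{-c|t|/4}.
\]
Choose $0<\vartheta<\min\{1,2\delta\}$ so small that $\Theta\in L^{2/(2-\vartheta)}$. Then
$\la\xi\ra^{-\delta}\in L^{2/\vartheta}$, and the inequalities of Young and H\"older give
\[
 |B_\ve u|_{L^{2/(1-\vartheta)}}\le C\Lambda^{-1+\vartheta/2},\qquad
 |B_\ve u|_{L^{2/(1+\vartheta)}}\le C\Lambda^{-1}.
\]
Since $|f(u)|\le C(|u|^{1+\vartheta}+|u|^{1-\vartheta})$, \eqref{Ly2} follows from H\"older's
inequality. \qed

\noindent{\bf Proof of Theorem \ref{sharp}.} Let $X$ be a continuous solution whose mass is a
martingale. For $M>|x|_2$, put $\tau=\inf\{t:|X(t)|_2\ge M\}\wedge T$. Then
$\E|X(\tau)|_2^2=|x|_2^2$. By Lemma \ref{Ito}, every $B$ with a Hermitian kernel in
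$C_c^\infty$ satisfies
\begin{align}\label{test}
 \Big|\E\int_0^\tau\big(\la(\cL B)X,X\ra+2\lambda\im\la f(X),BX\ra\big)dt\Big|
 \le2\|B\|\,|x|_2^2 .
\end{align}

We claim that \eqref{test} also holds for $B=B_\ve$. Apply it to
$\chi_LK_RB_\ve K_R\chi_L$, whose norm is at most $\|B_\ve\|$. As $L\to\infty$, the kernels
converge in the Schwartz space to the kernel of $K_RB_\ve K_R$. We can pass to this limit because
$\rho$ has polynomial growth, $|f(X)|\le C(1+|X|^2)$, and $|X|_2\le M$ on $[0,\tau]$.
As $R\to\infty$, the kernels converge a.e.\ to $b_\ve$ under a fixed rapidly decreasing
majorant, so the terms containing $\rho$ and $f$ converge. Finally,
$[\Delta,K_RB_\ve K_R]=K_R[\Delta,B_\ve]K_R$ converges strongly to $[\Delta,B_\ve]$.
This proves the claim.

Insert Lemma \ref{Lyap} into \eqref{test} and let $\ve\to0$. We obtain
\[
 \big(c-C(1+|\lambda|)\Lambda^{-1/2}\big)\,\E\int_0^\tau|X|_2^2dt\le C\Lambda^{-1}|x|_2^2 .
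\]
If $|\mu_1|$ is large enough, depending on $\alpha$ and $\lambda$, the first factor is at
least $c/2$. Letting $M\to\infty$, we get
\[
 T|x|_2^2=\E\int_0^T|X|_2^2dt\le C|\mu_1|^{-2/3}|x|_2^2 .
\]
This is impossible if $x\ne0$ and $T>C|\mu_1|^{-2/3}$. \qed

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{Ito}.} Choose a ball $D$ such that $b$ is supported in
$D\times D$, and a real $\zeta\in C_c^\infty$ equal to $1$ near $\overline D$. Let
$m=d+2$, so that $L^1\subset H^{-m}$. The formula
\[
 \tilde w(t)=\zeta w_0+\int_0^t\zeta(-i\Delta w-\mu w-i\lambda F)ds
 +\sum_j\int_0^t\zeta\phi_jw\,d\beta_j
\]
defines a continuous It\^o process in $H^{-m}$. Testing against a countable dense set
shows that $\tilde w=\zeta w$, $\PP\otimes dt$-a.e.

The operator $B$ is bounded from $H^{-m}$ to $H^m$. Hence $u\mapsto\la Bu,u\ra$ is a
continuous quadratic form on $H^{-m}$, and the Hilbert space It\^o formula
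\cite[Chapter 4]{DZ} applies to $\la B\tilde w,\tilde w\ra$. The Laplacian contributes
$\la i[\Delta,B]w,w\ra$, and $i[\Delta,B]$ has kernel $i(\Delta_\xi-\Delta_\eta)b$. The
term $-\mu w$ and the It\^o correction together contribute the kernel
\[
 \Big(\sum_j\overline{\phi_j(\xi)}\phi_j(\eta)-\mu(\xi)-\mu(\eta)\Big)b=-\tfrac12\rho\,b .
\]
The remaining terms are those displayed in \eqref{ito}. \qed

\noindent{\bf Proof of Lemma \ref{mom}.} Put $\mathcal M=Z(0)^p+\E\sup_{t\le T}H^p$, which we
may assume finite. Stop $Z$ when it first exceeds a given level. The inequalities of
Burkholder--Davis--Gundy and H\"older give, for the stopped process,
\[
 \E\sup_{s\le t}Z(s)^p\le C\mathcal M+C\int_0^t\E\sup_{r\le s}Z(r)^pds .
\]
By Gronwall's and Fatou's lemmas, $\E\sup_{t\le T}Z^p\le C\mathcal M$. The same two
inequalities then give $\E|Z(t)-Z(s)|^p\le C\mathcal M|t-s|^{p/2}$. Since
$\frac18<\frac12-\frac1p$, Kolmogorov's criterion completes the proof. \qed

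\noindent{\bf Proof of \eqref{entropy}.} The function $\Psi(z)=G_\ve(|z|^2)$ is smooth on
$\mathbb C=\R^2$. It has bounded second derivatives, and $\Psi(0)=0$, $D\Psi(0)=0$. For fixed $L$
and $R$, the functional $u\mapsto\int\chi_L\Psi(K_Ru)d\xi$ is smooth on $H^{-m}$ and
depends only on the restriction of $u$ to a ball. We apply It\^o's formula to it as in the
proof of Lemma \ref{Ito}, and integrate by parts once in the Laplacian term.

Now let $R\to\infty$. Almost surely $X\in C([0,T];H^1)$, and hence
$f(X)\in L^\infty(0,T;L^2_{loc})$ by Sobolev's embedding. For each $t$ we have
$K_RX\to X$ in $H^1$, $K_Rf(X)\to f(X)$ in $L^2_{loc}$, and $K_R(\phi X)\to\phi X$ in
$L^2(\R^d;\ell^2)$, with bounds uniform in $t$ and $R$. Since $D^2\Psi$ is bounded and
continuous, every term converges, the stochastic integral doing so in probability.

In the limit the nonlinear term vanishes, because $\im(f(X)\overline X)=0$. The It\^o
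correction is
\[
 \int\chi_L\big(G_\ve'(|X|^2)\|\phi\|^2|X|^2+2G_\ve''(|X|^2)\|\re\phi\|^2|X|^4\big)d\xi ,
\]
and its first part cancels the contribution of $-\mu X$. The Laplacian contributes
\begin{align*}
 &-4\int\chi_LG_\ve''(|X|^2)\re(\overline X\nabla X)\cdot\im(\overline X\nabla X)d\xi
 -2\int G_\ve'(|X|^2)\nabla\chi_L\cdot\im(\overline X\nabla X)d\xi .
\end{align*}
The last integral is at most $C_\ve L^{-1}|X|_{H^1}^2$ in modulus. Letting $L\to\infty$ and using
\eqref{G}, we obtain \eqref{entropy}. \qed

\noindent{\bf Proof of \eqref{Bessel}.} Rotate the path of integration to the ray
$\arg t=-\frac12\arg z$. This is allowed because $\re(tz)$ and $\re(r/t)$ stay positive
throughout the sector swept. Since $\cos(\frac12\arg z)\ge\frac12$ and
$t|z|+r/t\ge2\sqrt{r|z|}$ for $t>0$, we get
\[
 |I_\nu(z,r)|\le\int_0^\infty t^{\nu-1}e^{-\frac12(t|z|+r/t)}dt
 \le e^{-\frac12\sqrt{r|z|}}\int_0^\infty t^{\nu-1}e^{-\frac14(t|z|+r/t)}dt .
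\]
In the last exponent, discard $r/t$ if $\nu>0$ and discard $t|z|$ if $\nu<0$. The
resulting Gamma integrals give \eqref{Bessel}. \qed

\begin{thebibliography}{99}

\bibitem{BRZ17} V. Barbu, M. R\"ockner, D. Zhang, The stochastic logarithmic
Schr\"odinger equation, {\it J. Math. Pures Appl.} 107 (2017), 123--149;
arXiv:1511.00564.

\bibitem{BG09} A. Barchielli, M. Gregoratti, {\it Quantum Trajectories and
Measurements in Continuous Time}, Lecture Notes in Physics 782, Springer, 2009.

\bibitem{BM76} I. Bia{\l}ynicki-Birula, J. Mycielski, Nonlinear wave mechanics,
{\it Ann. Physics} 100 (1976), 62--93.

\bibitem{CG18} R. Carles, I. Gallagher, Universal dynamics for the defocusing
logarithmic Schr\"odinger equation, {\it Duke Math. J.} 167 (2018), 1761--1801.

\bibitem{CHO24} R. Carles, M. Hayashi, T. Ozawa, Low regularity solutions to the
logarithmic Schr\"odinger equation, {\it Pure Appl. Anal.} 6 (2024), 859--871.

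\bibitem{C83} T. Cazenave, Stable solutions of the logarithmic Schr\"odinger
equation, {\it Nonlinear Anal.} 7 (1983), 1127--1140.

\bibitem{C03} T. Cazenave, {\it Semilinear Schr\"odinger Equations}, Courant Lecture
Notes 10, American Mathematical Society, 2003.

\bibitem{CH80} T. Cazenave, A. Haraux, \'Equations d'\'evolution avec non lin\'earit\'e
logarithmique, {\it Ann. Fac. Sci. Toulouse Math.} (5) 2 (1980), 21--51.

\bibitem{CF98} A. M. Chebotarev, F. Fagnola, Sufficient conditions for conservativity
of minimal quantum dynamical semigroups, {\it J. Funct. Anal.} 153 (1998), 382--404.

\bibitem{CS23} J. Cui, L. Sun, Stochastic logarithmic Schr\"odinger equations: energy
regularized approach, {\it SIAM J. Math. Anal.} 55 (2023); arXiv:2102.12607.

\bibitem{DZ} G. Da Prato, J. Zabczyk, {\it Stochastic Equations in Infinite
Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{DL89} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport
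theory and Sobolev spaces, {\it Invent. Math.} 98 (1989), 511--547.

\bibitem{FM13} F. Fagnola, C. M. Mora, Stochastic Schr\"odinger equations and
applications to Ehrenfest-type theorems, arXiv:1207.2939.

\bibitem{GLMNS17} A. Gomez, J. J. Lee, C. Mueller, E. Neuman, M. Salins, On uniqueness
and blowup properties for a class of second order SDEs, {\it Electron. J. Probab.} 22
(2017), no.~72.

\bibitem{H25} M. Hayashi, Uniqueness of solutions for the logarithmic Schr\"odinger
equation, arXiv:2503.20531.

\bibitem{HO23} M. Hayashi, T. Ozawa, The Cauchy problem for the logarithmic
Schr\"odinger equation revisited, arXiv:2309.01695.

\bibitem{K70} S. N. Kruzhkov, First order quasilinear equations in several independent
variables, {\it Math. USSR-Sb.} 10 (1970), 217--243.

\bibitem{MR08} C. M. Mora, R. Rebolledo, Basic properties of nonlinear stochastic
Schr\"odinger equations driven by Brownian motions, {\it Ann. Appl. Probab.} 18 (2008),
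591--619.

\bibitem{ZZ24} J. Zhu, J. Zhai, Stochastic logarithmic Schr\"odinger equations driven
by L\'evy noise, arXiv:2412.12897.

\end{thebibliography}

\end{document}
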